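\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\gall}[1]{\mathcal{G}^{\text{all}}_{#1}}
\newcommand{\gpla}[1]{\mathcal{G}^{\text{planar}}_{#1}}

\title{The spanning tree spectrum in base four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau(G)$ be the number of spanning trees of a graph $G$. Alon, Buci\'c and Gishboliner proved that, for large $n$, the simple planar graphs on $n$ vertices realize at least $1.55^n$ values of $\tau$. We give a simpler proof, which yields $1.6^n$ values. It exhibits planar graphs for which $\tau$ is, up to a fixed factor, a base four expansion whose digits are chosen in the construction. By a separate short argument, working modulo a Fibonacci number, we also raise the bound to $2^{n-o(n)}$.
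\end{abstract}

\section{Introduction}

The number $\tau(G)$ of spanning trees of a graph $G$ has been studied since Kirchhoff's work on electrical networks \cite{kirchhoff}. Although it is easy to compute for any given graph, much less is known about which integers arise in this way. In the 1960's Sedl\'a\v{c}ek \cite{sed69} asked for the size of the \emph{tree spectrum} $T(\mathcal G):=\{\tau(G) \mid G\in\mathcal G\}$ of several natural families $\mathcal G$. Two of these are the family $\gall{n}$ of simple graphs on $n$ vertices and its subfamily $\gpla{n}$ of planar graphs.

In the planar case the spectrum is at most exponentially large, and a result of Buchin and Schulz \cite{BS} bounds its size by $O(5.2852^n)$. Sedl\'a\v{c}ek's quadratic lower bound was improved to $2^{\Omega(\sqrt{n/\log n})}$ by Azarija \cite{aza}, and the work of Stong \cite{stong} gives $2^{\Omega(n^{2/3})}$. The first exponential bound, $1.1103^n$, is due to Chan, Kontorovich and Pak \cite{CKP}, who used continued fractions. Alon, Buci\'c and Gishboliner \cite[Theorem 1.1]{ABG} then showed combinatorially that
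\[
|T(\gall{n})|\ge |T(\gpla{n})|\ge 0.9c^n \quad\text{for large } n, \qquad\text{where } c=\sqrt{1+\sqrt2}=1.553\ldots
\]
More recently, Jain \cite{jain} proved that $|T(\gall{n})|=2^{\Theta(n\log n)}$ using non-planar graphs. For planar graphs, we know of no bound or proof that improves on \cite{ABG}.

We give a simpler proof of their theorem. Since $1.6>c$, it is contained in the following statement.

\begin{thm}\label{thm:main}
$|T(\gall{n})|\ge |T(\gpla{n})|\ge 1.6^n$ for all sufficiently large $n$.
\end{thm}

As in \cite{CKP,ABG}, we grow a graph by repeatedly modifying a marked edge $e$. The proof in \cite{ABG} tracks the vector $(\tau(G/e),\tau(G-e))$ through products of three matrices. It recovers such a product by locating the ratio of the coordinates in one of infinitely many disjoint intervals, counts the products with a generating function, and passes from distinct vectors to distinct values of $\tau$ at the cost of a square root. We instead use an operation which multiplies $\tau(G)$ by a constant. This leaves a single number to track, and that number has a closed form from which the graph can be read off digit by digit. The decoding by intervals, the generating function and the passage from vectors to values are then all unnecessary. The whole proof is in Section~\ref{sec:four} and uses no outside results.

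If one is willing to use the matrix tree theorem and the divisor bound, a different construction does considerably better. We prove this in Section~\ref{sec:fib}, which is not needed for Theorem~\ref{thm:main}.

\begin{thm}\label{thm:two}
$|T(\gpla{n})|\ge 2^{n-o(n)}$.
\end{thm}

\noindent\textbf{Notation.} Graphs are simple, except that identifying two vertices may create parallel edges, which we keep. We write $[m]=\{1,\ldots,m\}$.

\section{Counting spanning trees in base four}\label{sec:four}

For an edge $e$ of a graph $G$, let $G-e$ and $G/e$ be the results of deleting and contracting $e$. Splitting the spanning trees according to whether they contain $e$ gives $\tau(G)=\tau(G/e)+\tau(G-e)$.

Let $D_1$ be the $4$-cycle $xayb$, and obtain $D_2$ and $D_3$ from it by joining $a$ to $b$ with a path of length one and two, respectively. In each of these \emph{diamonds} we mark the edge $f=xa$.

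\begin{center}
\begin{tikzpicture}
\foreach \idx in {1,2,3}{
\begin{scope}[shift={(4.3*\idx,0)}]
\coordinate[label=left:$x$] (x) at (-1,0);
\coordinate[label=right:$y$] (y) at (1,0);
\coordinate[label=above:$a$] (a) at (0,0.65);
\coordinate[label=below:$b$] (b) at (0,-0.65);
\draw (a)--(y)--(b)--(x);
\draw[line width=1.6pt] (x)--node[above left=-2pt]{$f$}(a);
\ifnum\idx>1 \draw (a)--(b);\fi
\ifnum\idx=3 \fill (0,0) circle (1.8pt);\fi
\foreach \pt in {x,y,a,b}{\fill (\pt) circle (1.8pt);}
\node at (1,-0.8) {$D_{\idx}$};
\end{scope}}
\end{tikzpicture}
\end{center}

To \emph{replace} an edge $e=xy$ of $G$ by $D_j$ means to delete $e$ and attach $D_j$ at $x$ and $y$, with its other vertices being new. The result is simple, and it is planar if $G$ is, since $D_j$ can be drawn in a thin strip along $e$.

\begin{lem}\label{lem:diamond}
Let $G'$ be obtained from $G$ by replacing an edge $e=xy$ by $D_j$, and let $(c_1,c_2,c_3)=(1,3,4)$. Then
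\[
\tau(G')=4j\,\tau(G) \qquad\text{and}\qquad \tau(G'-f)=j\,\tau(G-e)+c_j\,\tau(G).
\]
\end{lem}

\begin{proof}
Let $H$ be $D_j$ or $D_j-f$, and let $H^*$ be $H$ with $x$ and $y$ identified. In a spanning tree of $(G-e)\cup H$, the path from $x$ to $y$ lies entirely in $H$ or entirely in $G-e$. So the tree consists of a spanning tree of one side, together with a set of edges on the other side which becomes a spanning tree of that side once $x$ and $y$ are identified. Conversely, every such union is a spanning tree. Hence
\[
\tau\big((G-e)\cup H\big)=\tau(H)\tau(G/e)+\tau(H^*)\tau(G-e)=\tau(H)\tau(G)+\big(\tau(H^*)-\tau(H)\big)\tau(G-e).
\]
The lemma follows by substituting the values below.
\[
\begin{array}{c|cc|cc}
j&\tau(D_j)&\tau(D_j^*)&\tau(D_j-f)&\tau((D_j-f)^*)\\ \hline
1&4&4&1&2\\
2&8&8&3&5\\
3&12&12&4&7
\end{array}
\]
The first row is immediate. For the other two, $D_2$ is $K_4$ minus an edge and $D_3=K_{2,3}$, while $D_j^*$, $D_j-f$ and $(D_j-f)^*$ are cycles of length $j+1$ with two doubled edges, one pendant edge and one doubled edge, respectively.
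\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality holds because $\gpla{n}\subseteq\gall{n}$. For the second, take a word $j_1\ldots j_m$ in the letters $1,2,3$. Let $G_0$ be a single edge $e_0$, and for $i=1,\ldots,m$ obtain $G_i$ from $G_{i-1}$ by replacing $e_{i-1}$ by a copy of $D_{j_i}$, whose marked edge we call $e_i$. By Lemma~\ref{lem:diamond} we have $\tau(G_i)=4^ij_1\cdots j_i$, and therefore
\[
\frac{\tau(G_i-e_i)}{j_1\cdots j_i}=\frac{\tau(G_{i-1}-e_{i-1})}{j_1\cdots j_{i-1}}+\frac{c_{j_i}}{j_i}\,4^{i-1}.
\]
Summing over $i$, and using $\tau(G_0-e_0)=0$, we get
\begin{equation}\label{eq:digits}
\tau(G_m-e_m)=\frac{j_1\cdots j_m}{6}\sum_{i=1}^m d_{j_i}4^{i-1},\qquad\text{where } (d_1,d_2,d_3)=(6,9,8).
\end{equation}
The digits $6,9,8$ are distinct modulo $4$. So if two words of length $m$ first differ in position $i$, then their sums in \eqref{eq:digits} differ modulo $4^i$.

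Now let $k=\lfloor (n-2)/7\rfloor$ and $m=3k$, and consider the words in which each letter appears $k$ times. They all have $j_1\cdots j_m=6^k$, so they give distinct values of $\tau(G_m-e_m)$. The three replacements add $2$, $2$ and $3$ vertices, so $G_m-e_m$ is a simple planar graph on $7k+2\le n$ vertices. Attaching leaves brings it to exactly $n$ vertices and leaves $\tau$ unchanged. Thus
\[
|T(\gpla{n})|\ge\frac{(3k)!}{k!\,k!\,k!}\ge\frac{27^k}{(3k+1)^2},
\]
as the middle expression is the largest of at most $(3k+1)^2$ trinomial coefficients with sum $3^{3k}$. Since $27>1.6^7$, this exceeds $1.6^n$ for large $n$.
\end{proof}

We note that Lemma~\ref{lem:diamond} has an electrical explanation. Each $D_j$ is a balanced Wheatstone bridge, so no current crosses from $a$ to $b$, and the resistance between $x$ and $y$ is $1$ whatever we put on the diagonal. This is why $\tau(G')/\tau(G)$ does not depend on $G$. The diagonal does affect the count of trees avoiding $f$, and this supplies the digit. The balanced bridge is classical, and the substitution of a $4$-cycle for an edge is used in \cite[Section 5.3]{CGHPW} and \cite[Section 2.5]{CKP2} to remove parallel edges without changing resistances. What we add is the idea of nesting the bridges and varying their diagonals.

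\section{Hitting many values modulo a Fibonacci number}\label{sec:fib}

In this section we prove Theorem~\ref{thm:two}. Let $F_1=F_2=1,F_3=2,\ldots$ be the Fibonacci numbers, and put $m=n-2\ge2$ and $K=F_{2m}$. For $I\subseteq[m-1]$, let $G_I$ consist of a path $v_1\ldots v_m$ and a disjoint edge $pq$, with $v_i$ joined to $p$ if $i\in I$ and to $q$ otherwise. Placing $p$ above the path and $q$ below it shows that $G_I\in\gpla{n}$. Set
\[
s_I=\sum_{i\in I}F_{2i-1}.
\]
Since $F_1+F_3+\cdots+F_{2k-1}=F_{2k}<F_{2k+1}$ for all $k\ge1$, the $s_I$ form a set $S$ of $2^{m-1}$ distinct integers in $[0,K)$.

We need two classical facts. The matrix tree theorem \cite{kirchhoff} states that $\tau(G)$ is the determinant of the Laplacian of $G$ with the row and column of any one vertex removed. The divisor bound \cite[Theorem 315]{HW} states that for every $\varepsilon>0$, a positive integer $N$ has $O_\varepsilon(N^\varepsilon)$ divisors.

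\begin{lem}\label{lem:square}
$\tau(G_I)\equiv -F_{2m-1}\,s_I^2 \pmod K$.
\end{lem}

\begin{proof}
Remove $q$ from the Laplacian, and order the remaining vertices as $v_1,\ldots,v_m,p$. Whatever $I$ is, the block $L$ indexed by the path is tridiagonal, with diagonal $2,3,\ldots,3,2$ and neighboring entries $-1$. The vector $z=(F_1,F_3,\ldots,F_{2m-1})^T$ satisfies $Lz=(0,\ldots,0,K)^T$, because $2F_1=F_3$, $F_{2i+1}=3F_{2i-1}-F_{2i-3}$ and $2F_{2m-1}-F_{2m-3}=F_{2m}$.

For $i=2,\ldots,m$, add $z_i$ times row $i$ to the first row, and then do the same with the columns. Modulo $K$, the first row and the first column both become $(0,\ldots,0,-s_I)$. Expanding along them gives $\tau(G_I)\equiv-s_I^2\det L'$, where $L'$ is the block indexed by $v_2,\ldots,v_m$. The bottom right $i\times i$ minors of $L'$, for $i=0,1,2,\ldots$, start with $1,2$ and obey the recurrence $x_{i}=3x_{i-1}-x_{i-2}$. So they equal $F_{2i+1}$, and $\det L'=F_{2m-1}$.
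\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
As $F_{2m-1}$ is coprime to $K$, by Lemma~\ref{lem:square} it is enough to show that the squares of the elements of $S$ cover $2^{n-o(n)}$ residues modulo $K$. Let $\Delta$ be the number of divisors of $K$, and choose $k$ with $\Delta<2^k\le2\Delta$. Since $K\le 3^m$, the divisor bound gives $\Delta=2^{o(n)}$, so we may assume $k<m$.

For each covered residue fix one square root in $S$, and for $s\in S$ let $r(s)$ be the root fixed for $s^2$. Then $K$ divides $(s-r(s))(s+r(s))$, so there is a factorization $K=K_1K_2$ into positive integers with
\begin{equation}\label{eq:split}
s\equiv r(s) \pmod{K_1}\qquad\text{and}\qquad s\equiv -r(s)\pmod{K_2}.
\end{equation}
One of the $\Delta$ factorizations works for all $s$ in a set $S'\subseteq S$ of size at least $2^{m-1}/\Delta>2^{m-1-k}$. Fix it, and let $g=\gcd(K_1,K_2)$.

Adding the congruences in \eqref{eq:split} shows that $g$ divides $2s$ for every $s\in S'$. By the pigeonhole principle, $S'$ contains distinct $s_I,s_J$ such that $I$ and $J$ agree outside $[k]$. Hence
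\[
g\le2|s_I-s_J|\le 2F_{2k}\le4^k\le4\Delta^2.
\]
Also by \eqref{eq:split}, the residue of $s^2$ determines $s\in S'$ modulo $\operatorname{lcm}(K_1,K_2)=K/g$. As $S'\subseteq[0,K)$, each residue arises from at most $g$ elements of $S'$. So at least $|S'|/g\ge2^{m-1}/(4\Delta^3)=2^{n-o(n)}$ residues are covered.
\end{proof}

We note that the square in Lemma~\ref{lem:square} reflects Jacobi's identity for the minors of a symmetric matrix, whose use for spanning trees goes back at least to Brooks, Smith, Stone and Tutte \cite{BSST}. The divisor bound was applied to the tree spectrum by Jain \cite{jain}, who used it to count factors of $\tau(G)$ rather than square roots.

\begin{thebibliography}{99}
\small

\bibitem{ABG} N. Alon, M. Buci\'c and L. Gishboliner, \emph{The spanning tree spectrum: improved bounds and simple proofs}, arXiv:2503.23648 (2025).

\bibitem{aza} J. Azarija, \emph{Counting graphs with different numbers of spanning trees through the counting of prime partitions}, Czechoslovak Math. J. \textbf{64} (2014), 31--35.

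\bibitem{BSST} R. L. Brooks, C. A. B. Smith, A. H. Stone and W. T. Tutte, \emph{The dissection of rectangles into squares}, Duke Math. J. \textbf{7} (1940), 312--340.

\bibitem{BS} K. Buchin and A. Schulz, \emph{On the number of spanning trees a planar graph can have}, Proc. 18th ESA, Springer, 2010, 110--121.

\bibitem{CKP} S. H. Chan, A. Kontorovich and I. Pak, \emph{Spanning trees and continued fractions}, arXiv:2411.18782 (2024).

\bibitem{CKP2} S. H. Chan, A. Kontorovich and I. Pak, \emph{Effective resistance in planar graphs and continued fractions}, arXiv:2505.19168 (2025).

\bibitem{CGHPW} J. Chen, Y. Gao, Y. Huang, R. Peng and R. Wang, \emph{Hardness of graph-structured algebraic and symbolic problems}, arXiv:2109.12736 (2021).

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An introduction to the theory of numbers}, 6th ed., Oxford University Press, 2008.

\bibitem{jain} V. Jain, \emph{The size of the spanning-tree spectrum of simple graphs}, arXiv:2605.25088 (2026).

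\bibitem{kirchhoff} G. Kirchhoff, \emph{Ueber die Aufl\"osung der Gleichungen, auf welche man bei der Untersuchung der linearen Vertheilung galvanischer Str\"ome gef\"uhrt wird}, Ann. Phys. Chem. \textbf{72} (1847), 497--508.

\bibitem{sed69} J. Sedl\'a\v{c}ek, \emph{On the number of spanning trees of finite graphs}, \v{C}asopis P\v{e}st. Mat. \textbf{94} (1969), 217--222.

\bibitem{stong} R. Stong, \emph{Minimal graphs with a prescribed number of spanning trees}, Australas. J. Combin. \textbf{82} (2022), 182--196.

\end{thebibliography}
\end{document}
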